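\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\bA{\mathbb A}
\newcommand\bB{\mathbb B}
\newcommand\bE{\mathbb E}
\newcommand\F{\mathcal F}
\newcommand\E{\mathcal E}
\newcommand\C{\mathcal C}
\newcommand\V{\mathcal V}
\newcommand\cH{\mathcal H}
\newcommand\cS{\mathcal S}
\newcommand\fA{\mathfrak A}
\newcommand\fJ{\mathfrak J}
\newcommand\fL{\mathfrak L}
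\newcommand\fM{\mathfrak M}
\newcommand\pa{\partial}
\newcommand\cyl{\mathrm{cyl}}
\newcommand\AS{\mathrm{AS}}
\newcommand\vol{\mathrm{vol}}
\newcommand\dg{\mathrm{d}}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}

\title{Eta invariants for Gelfand--Fuks classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an Atiyah--Patodi--Singer formula for longitudinal Dirac operators on a compact foliated manifold with boundary, for every Gelfand--Fuks class and in every dimension and codimension. No invariant measure, growth condition or bundle structure is required, and the boundary operator need only be invertible after a smoothing perturbation. The eta invariant is a convergent heat kernel integral on a bundle of transverse metrics and connections. For residual classes, such as the Godbillon--Vey class, the groupoid of the foliation is arbitrary. For the other classes we assume that it is Hausdorff, and we show that this assumption cannot be omitted.
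\end{abstract}

\maketitle

\section{Introduction}

Connes showed in \cite{Co} that $C^*$-algebraic index theory detects the secondary classes of a foliation $\F$ of codimension $q$. A cocycle $c$ of the Gelfand--Fuks complex $WO_q$ gives an additive map $\varphi_c$ on the $K$-theory of the foliation algebra. On a closed manifold, its value on the index class of a longitudinal Dirac operator is $\int\AS\wedge c(\F)$. For $c=1$ this is the pairing with the transverse fundamental class, and for $c=h_1c_1^q$ it is the Godbillon--Vey index. See \cite{MN,GL} for local proofs of index formulas of this kind, and \cite{MR,AAS} for the Godbillon--Vey class in $KK$-theory.

Much less is known when there is a boundary. The formula of Atiyah, Patodi and Singer \cite{APS} was extended to measured foliations by Ramachandran \cite{Ra}. Higher versions were proved under polynomial growth assumptions by Leichtnam--Piazza \cite{LP} and Esfahani Zadeh \cite{EZ}, and for coverings whose group has the rapid decay property in \cite{GMP}. The closest result to ours is the theorem of Moriyoshi and Piazza, announced in \cite{MP0} and proved in \cite{MP}. It treats the Godbillon--Vey class of a foliated circle bundle $\tilde M\times_\Gamma S^1$, with $\Gamma$ arbitrary, even dimensional leaves and an invertible boundary family. To our knowledge it is still the only higher formula with boundary for type III foliations.

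\medskip
{\it The purpose of this article is to prove the formula
\begin{equation}\label{intro}
\varphi_c\big(\Ind(D,A^\pa)\big)=\int_{X_0}\AS\wedge c(\F)-\eta_c(D^\pa,A^\pa)
\end{equation}
for general foliations with boundary and for all Gelfand--Fuks classes.}

\medskip
The precise statement is Theorem \ref{main}. It goes beyond \cite{MP0,MP} in the following respects.
\begin{itemize}
\item The foliation need not be a foliated bundle. Its codimension is arbitrary, and its leaves may have either parity.
\item The cocycle $c\in WO_q$ is arbitrary if the groupoid is Hausdorff. If $c$ is residual, for example $c=h_1c_1^q$, there is no condition on the groupoid.
\item The boundary operator $D^\pa$ need only become invertible after adding a smoothing operator $A^\pa$, as in \cite{MeP}. For foliated bundles such perturbations are provided by \cite{LPcut}.
\item No auxiliary degree, such as the $2p>m(m-1)^2-2$ of \cite{MP0}, enters the eta invariant.
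\end{itemize}
If the groupoid is not Hausdorff and $c$ is not residual, there may be no map $\varphi_c$ satisfying \eqref{intro} at all (Proposition \ref{counter}).

The main difficulty is at large time. Holonomy distorts transverse forms exponentially, and a small spectral gap cannot compensate for this. We therefore lift the problem to Connes' bundle of transverse metrics and connections. There holonomy is triangular with isometric diagonal, so that wave operators on transverse forms grow only polynomially. The bundle is not compact and its geometry is unbounded. We handle this with a Clifford potential which grows exponentially in the fibres, so that its powers dominate every coefficient, and varies slowly along the leaves, so that the gap survives. The result is an extension $\fJ\subset\fA$ of Fr\'echet algebras with a smooth functional calculus. Formula \eqref{intro} follows by comparing the two limits of a regularized heat supertrace on $\fA$.

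Several ingredients are borrowed. The bundle, its invariant forms and the passage to it by a dual Dirac element are from \cite{Co}. Zhang \cite{Zh} deformed Dirac operators by a Clifford potential on the bundle of metrics. The regularized trace is Melrose's \cite{Me}, and its use as a relative cocycle follows \cite{MP}. The superconnection is Bismut's \cite{Bi}, adapted to foliations in \cite{He}, and the eta integrand is that of Bismut--Cheeger \cite{BC}.

\section{Geometry of foliations with boundary}\label{sec:geom}

\subsection{Cylindrical ends and groupoids}
Let $X_0$ be a compact oriented manifold with an oriented foliation $\F$ of dimension $n\ge1$ and codimension $q\ge 1$, transverse to the boundary $Y$. We allow $Y=\emptyset$. Put $X=X_0\cup(-\infty,0]\times Y$, and let $s$ be the coordinate on the end, extended smoothly with $s\geq0$ on $X_0$. All geometric data are of product type on a neighbourhood of the end, and all estimates are uniform along it. The normal bundle is $N$.

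Let $G$ be a Lie groupoid over $X$ with Lie algebroid $T\F$, whose holonomy preserves the orientation of $N$. Examples are the holonomy groupoid, the monodromy groupoid, and the groupoid of a foliated bundle used in \cite{MP0}. The source fibres $G_x$ are Hausdorff, but $G$ need not be. As usual, a smooth compactly supported kernel is a finite sum of such kernels supported in Hausdorff charts. Over the end, $G$ is the product of the pair groupoid of the half-line with $G_Y:=G|_Y$.

Recall that $WO_q=\bigwedge(h_1,h_3,\dots)\otimes\RR[c_1,\dots,c_q]/(\deg>2q)$, where $\deg c_i=2i$, $dh_i=c_i$, and $h_i$ occurs for odd $i\le q$. A cocycle is {\it residual} if it is a combination of monomials $h_Ic_J$ with $\deg c_J=2q$. We fix a cocycle $c$ and assume one of the following:
\[
\text{(H)}\ \ G\text{ is Hausdorff};\qquad\qquad\text{(R)}\ \ c\text{ is residual}.
\]
A metric $g_0$ and a Bott connection $\nabla^N$ on $N$ determine the usual closed form $c(\F)$.

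\subsection{Dirac operators}
Fix a leafwise metric and a complement to $T\F$. Let $E$ be a graded hermitian Clifford module for $T\F$, with a unitary Clifford connection defined in all directions, and let $D$ be its leafwise Dirac operator. If $n$ is odd, $E$ comes with a parallel odd self-adjoint involution $\gamma_0$ anticommuting with Clifford multiplication, so that it is a module for $T\F\oplus\RR$. Let $\AS=\widehat A(T\F)\wedge\ch(E/\mathrm{spinors})$ be the Atiyah--Singer form. On the end $D=\gamma\pa_s+D^\pa$, with $\gamma=\cl(ds)$.

\medskip\noindent
{\bf Assumption.} We are given $0<\lambda\le1$ and an odd self-adjoint kernel $A^\pa\in C_c^\infty(G_Y;\End E)$, anticommuting with $\gamma$ and $\gamma_0$, such that
\begin{equation}\label{gap}
\operatorname{spec}(D^\pa+A^\pa)\cap(-2\lambda,2\lambda)=\emptyset\quad\text{on every source fibre of }G_Y.
\end{equation}
The case $A^\pa=0$ is the assumption of \cite{MP0}. Choose a smooth $\chi(s)$ equal to $1$ for $s\le-1$ and to $0$ for $s\geq-1/2$, and put $A=\chi A^\pa$ and $P=D+A$.

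\subsection{The bundle of metrics and connections}
Put $\V_0=S^2N^*\oplus(N^*\otimes\End N)$. Let $\rho:W\to X$ be the bundle whose fibre at $x$ consists of the triples $(g,\Gamma,\nu)$, where $g$ is an inner product on $N_x$, $\Gamma$ is the value at $x$ of a Bott connection, and $\nu\in(\V_0)_x$. It has the section $\sigma=(g_0,\nabla^N,0)$. The groupoid $G$ acts on $W$ by holonomy. Thus $\F$ lifts to $W$, with normal bundle $N_W$ and groupoid $H=G\ltimes W$, and $H_z=G_{\rho(z)}$.

The bundle $\rho^*N$ has a tautological metric and a tautological connection, given by $d+\sum\Gamma_i\,dx^i$ in transverse coordinates. Symmetrizing gives a metric connection. All three are invariant. The Chern--Weil and transgression forms of the two connections give a closed invariant transverse form $c_W$ with $\sigma^*c_W=c(\F)$. The curvature of the tautological connection lies in the ideal $\mathcal I$ generated by $\rho^*N^*$. Hence $c_W\wedge\mathcal I=0$ if $c$ is residual. We set
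\[
\Omega=\textstyle\bigwedge N_W^*\ \text{ in case (H)},\qquad\Omega=\bigwedge N_W^*/\mathcal I\ \text{ in case (R)}.
\]

Filter $N_W$ by the vectors tangent to the fibres of $\rho$ and, among these, by the vectors along which $g$ is constant. The successive quotients are the pull-backs of $N$, $S^2N^*$ and $(N^*\otimes\End N)\oplus\V_0$. They carry invariant metrics induced by $g$. Split the filtration, using local coordinates $(x,g,\Gamma,\nu)$ and a partition of unity on $X$. Then {\it $\Omega$ is an orthogonal sum of $d_0+1$ subbundles, for some $d_0$, on which holonomy acts by triangular matrices with unitary diagonal.} We order the summands compatibly with the degree of forms.

The coordinate $\nu$ is included to make $\V=\rho^*(\V_0\oplus\V_0)$ a complex bundle, of real rank equal to the fibre dimension of $W$. Its spinor bundle $S=\bigwedge_\CC\V$ has an invariant metric and an invariant unitary connection $\nabla^S$. We take Clifford multiplication on $S$ to be self-adjoint, and put
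\[
\E=\rho^*E\,\hat\otimes\,S,\qquad\omega=\widehat A(\V)\wedge c_W.
\]

\subsection{The potential}
At $z=(g,\Gamma,\nu)$ let $b$ be the matrix of $g_0$ in a $g$-orthonormal basis. Using $g$ for all norms, define
\[
m=(\tr b+\tr b^{-1})^2,\qquad\zeta=\frac{(\Gamma-\nabla^N,\nu)}m,\qquad\xi=\Big(\log b,\ \frac{\arsinh|\zeta|}{|\zeta|}\,\zeta\Big).
\]
Then $\xi$ is a smooth section of $\V$. On each fibre $|\xi|$ is proper, and $\xi$ has a single zero, which is nondegenerate. For $0<\epsilon\le1$ set
\[
V=V_\epsilon=\frac{\sinh(\epsilon|\xi|)}{|\xi|}\,\cl(\xi),\qquad w=(1+V^2)^{1/2}.
\]
If $n$ is odd, we replace $W$ by $W\times\RR$, with $G$ acting trivially on the new coordinate $y$, and we add $y\gamma_0$ to $V$.

The scalar function $w$ and the sum of $1+\|b\|+\|b^{-1}\|$ with the norms of the remaining fibre coordinates are bounded by powers of each other. Call a tensor or differential operator {\it temperate} if each coordinate derivative of its coefficients is bounded by a power of $w$. All the objects introduced so far are temperate, and large negative powers of $w$ are integrable on the fibres.

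\begin{lemma}\label{slow}
The leafwise derivatives of $V$ and $w$ of any order $j\geq1$ are bounded by $C_j\epsilon w$. For $\alpha$ in a compact subset of $G$, both $|V(\alpha z)-\alpha V(z)|$ and $|w(\alpha z)-w(z)|$ are at most $C\epsilon w(z)$. The constants are independent of $\epsilon$.
\end{lemma}

\begin{proof}
The vector $\xi$ is an equivariant function of $z$ and of the reference point $\sigma(x)$. Along a leaf $z$ is parallel and only the reference point moves. For the second assertion, join $\sigma(x)$ to $\alpha^{-1}\sigma(\alpha x)$ by a segment. In both cases the reference point stays in a compact set. We claim that all derivatives of $\xi$ of positive order with respect to it are bounded, uniformly in $z$.

A nearby reference metric has matrix $b_Z=b^{1/2}(1+Z)b^{1/2}$. With $a_u=b^{1/2}(b+u)^{-1}$ we have
\[
\log b_Z-\log b=\int_0^\infty a_uZ\big(1+b(b+u)^{-1}Z\big)^{-1}a_u\,du,\qquad\int_0^\infty a_u^2\,du=1.
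\]
By Cauchy--Schwarz this holomorphic function of $Z$ has norm at most $1$ for $\|Z\|\le1/2$, and Cauchy's estimates bound its derivatives. Next, $\log m$ has bounded derivatives, and the $g$-norm of a tensor with three indices is at most $m$ times its $g_0$-norm. So $\zeta$ varies by a dilation and a translation, both with bounded derivatives. Along such motions $\arsinh(|\zeta|)\zeta/|\zeta|$ has bounded derivatives. This proves the claim. Finally, all derivatives of $\sinh(|x|)x/|x|$ are $O(\cosh|x|)$, and we substitute $x=\epsilon\xi$. The term $y\gamma_0$ is parallel along the leaves.
\end{proof}

\subsection{Superconnections}
Let $\bB_t=tD+\nabla-\cl(\mathsf T)/4t$ be the differential operator on $\E\otimes\Omega$ which, in each foliation chart, is the Bismut superconnection \cite[Ch.~10]{BGV} pulled back from $X$ and twisted by $S$. Here $\nabla$ is the transverse covariant differential and $\mathsf T$ is the curvature of the complement to $T\F$. In case (R) we reduce modulo $\mathcal I$, so that $\nabla$ differentiates only along the fibres of $\rho$. The operators $\nabla^2$ and $[\nabla,D]$ are leafwise and temperate. All commutators are graded.

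Choose a smooth $\ell(t)$ equal to $0$ for $t\le1/2$ and to $1$ for $t\geq1$. We define
\begin{equation}\label{path}
\bA_t=\bB_t+\max(1,t)\,V+t\ell(t)A,\qquad B=P+V.
\end{equation}
Thus $B$ is the part of $\bA_1$ of form degree zero. For $s\le-1$ we have $\bA_t=t\gamma\pa_s+\bA_t^\pa$, where $\bA^\pa_t$ anticommutes with $\gamma$. A superscript $\cyl$ denotes the corresponding translation invariant operator on $\RR\times Y$.

\section{Smooth subalgebras}\label{sec:alg}

\subsection{Sobolev fields}
Leafwise operators act on sections of $\E\otimes\Omega$ over the manifolds $H_z$, which have uniformly bounded geometry. Transport of forms by holonomy makes these operators triangular. We write $a_\dg$ for the diagonal part of $a$. It is the action on $\E$ of the degree zero part of $a$, tensored with an identity. A product containing more than $d_0$ strictly triangular factors vanishes.

Let $\cH^k_z$ have the norm $\sum_{i+j\le k}\|w^i(\nabla^\F)^j\psi\|_{L^2}$, where $\nabla^\F$ is the unitary leafwise connection, and let $\cH_z^{-k}$ be its dual. A family of operators is {\it tame} if for every $k$ there is $k'$ such that it is bounded from $\cH^{k'}$ to $\cH^k$ and from $\cH^{-k}$ to $\cH^{-k'}$, uniformly in $z$. Temperate leafwise differential operators are tame. So are $A$ and $[\nabla,A]$, and $A_\dg$ is bounded on each $\cH^k$. We put $\|K\|_k=\sup_z\|K_z\|_{\cH^{-k}\to\cH^k}$.

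\begin{lemma}\label{elliptic}
\textup{(i)} $B_\dg$ is self-adjoint and the domain of $B_\dg^k$ is $\cH^k$, with equivalent norms uniformly in $z$. The same holds for the diagonal part of each $\bA_t$. For $t\le1/2$ it holds uniformly in $t$ if $\nabla^\F$ is replaced by $t\nabla^\F$ in the norms.

\textup{(ii)} There is $\epsilon_0>0$, depending only on the boundary data, such that $(B_\dg^\pa)^2\geq\lambda^2$ for $\epsilon\le\epsilon_0$.
\end{lemma}

\begin{proof}
We omit the subscript $\dg$. Lemma \ref{slow} and Schur's test give
\begin{equation}\label{comm}
\|[P,V]\psi\|+\|[P,w]\psi\|\le C\epsilon\|w\psi\|.
\end{equation}
Since $B^2=P^2+V^2+[P,V]$, it follows that
\begin{equation}\label{basic}
\|B\psi\|^2\geq\|P\psi\|^2+\tfrac12\|V\psi\|^2-C\epsilon\|\psi\|^2.
\end{equation}
On $Y$ this proves (ii). On $X$, together with the Weitzenb\"ock formula, it bounds the $\cH^1$-norm by the graph norm. By Lemma \ref{slow} the commutator of $D+V$ with $w^i(\nabla^\F)^j$ is bounded from $\cH^{i+j}$ to $\cH^0$. So $\|\psi\|_{\cH^{k+1}}\le C(\|(D+V)\psi\|_{\cH^k}+\|\psi\|_{\cH^k})$ for all $k$. Compactly supported sections are a core for all powers of $D+V$ \cite{Ch}, and adding $A$ does not change the domains. The argument applies to each $\bA_t$. Replacing $D$ by $tD$ dilates the leafwise metric, which only improves the constants.
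\end{proof}

From now on $\epsilon\le\epsilon_0$.

\subsection{The small algebra and its relative cocycle}
For $R\ge1$ let $\C_R$ be the space of smooth kernels on $H$, acting on $\E$ and with coefficients in $\Omega$, that
\begin{itemize}
\item vanish where $|s-s'|>R$;
\item are translation invariant where $s,s'\le-R$;
\item have compact support on each region where $s,s'$ are bounded below.
\end{itemize}
Then $\C_R\C_{R'}\subset\C_{R+R'}$. Put $\C=\bigcup\C_R$, and let $\pi(K)$ be the translation invariant kernel that agrees with $K$ far out. The derivation $\delta=[\nabla,\cdot\,]$ preserves $\C_R$.

Let $\Phi$ multiply $2j$-forms by $(2\pi i)^{-j}$ and annihilate odd forms. With $K(z)$ the value of $K$ at the unit $z$, set
\[
\tau(K)=\int_W\omega\wedge\vol_\F\wedge\Phi\str K(z).
\]
The orientation of the fibres of $W$ is a universal sign, which we fix in Section \ref{sec:eta}. Let $\tau^\cyl$ be the same integral per unit length on the cylinder, and $\tau_Y$ the corresponding functional on $Y$. Thus $\tau^\cyl(k\otimes K)=k(0)\tau_Y(K)$ for a scalar kernel $k(s-s')$. The regularized functional is
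\[
\tau^r(K)=\lim_{R\to\infty}\big(\tau(1_{s\geq-R}K)-R\,\tau^\cyl(\pi K)\big).
\]

\begin{lemma}\label{cocycle}
Let $K\in\C$, and let $a$ be $\nabla$, $\bA_t$ or an element of $\C$. Then
\begin{equation}\label{defect}
\tau^r([a,K])=\tau^\cyl([s,\pi a]\,\pi K).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $K$ has compact support. For leafwise $a$, we have $\tau([a,K])=0$ by Fubini's theorem and the invariance of $\omega$. For $a=\nabla$ we may assume that $K$ is supported in one chart. In case (H) the units are closed, so the chart can be taken either disjoint from the units or of the form $\RR^n\times\RR^n\times T$, with $T$ a transversal in $W$. In the second case the plaque supertrace of $\delta K$ is the differential of that of $K$ \cite[Ch.~9]{BGV}, and Stokes' theorem applies because $\omega$ is closed. In case (R), whether an arrow of $H$ is a unit depends only on its image in $G$. So $K(z)$ is smooth along each fibre of $\rho$, and we apply Stokes' theorem on these fibres, using $\omega\wedge\mathcal I=0$.

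In general, let $\chi_R(s)$ increase from $0$ to $1$ near $s=-R$. The first case, applied to $\chi_RK$, gives $\tau(\chi_R[a,K])=\tau([\chi_R,a]K)$. For large $R$ the right side is computed on the cylinder. It equals the right side of \eqref{defect}, because $\int(\chi_R(s)-\chi_R(s-u))\,ds=u$. In particular the left side is independent of $R$, and so equals $\tau^r([a,K])$.
\end{proof}

This is the only place where (H) or (R) is really used. In Sections \ref{sec:alg} and \ref{sec:index}, $\omega$ may be replaced by any of its homogeneous components.

\subsection{Completions}
Let $\fL$ be the completion of $\C$ for the norms $|K|_k=\|K\|_k+\|\delta K\|_k$. By Sobolev embedding these norms bound the values of kernels locally uniformly, and
\begin{equation}\label{diag}
|K(z)|\le C_k\,w(z)^{-k}\|K\|_{k+n}.
\end{equation}
As $\delta$ is a differential operator on kernels, it is closable, and $\fL$ is an algebra of kernels. Define
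\[
\tn K_k=|K|_k+\sup_{R\geq1}R^k\inf_{L\in\C_R}|K-L|_k,\qquad\fA=\{K\in\fL:\tn K_k<\infty\text{ for all }k\}.
\]
Let $\fJ$ be the kernel of $\pi$ on $\fA$, and $\fJ^0$ its part of form degree zero.

\begin{proposition}\label{smooth}
$\fA$ is a Fr\'echet algebra in which $\C$ is dense. The maps $\delta$, $\pi$, $\tau^r$ and the identity \eqref{defect} extend to it by continuity, and $\tau^r=\tau$ on $\fJ$. The algebra $\fJ^0$ is dense and holomorphically closed in $C^*_r(H;\E)$, and likewise for matrices. Hence $K_0(\fJ^0)=K_0(C^*_r(H))$.
\end{proposition}

\begin{proof}
For fixed $k$, an element $K\in\fA$ has approximations $K_R\in\C_R$ with $|K-K_R|_k=O(R^{-\infty})$, and these converge in $\tn\cdot_k$. Products are estimated by $K_RL_R\in\C_{2R}$. The map $\pi$ is bounded for the norms $|\cdot|_k$, being a limit of translates. The derivation $\delta$ is continuous because $\delta^2=[\nabla^2,\cdot\,]$. On $\C_R$, both $\tau^r$ and $[s,\pi(\cdot)]$ are bounded by a power of $R$ times one of the norms $|\cdot|_k$; use \eqref{diag} for the first and a partition into unit intervals for the second. Telescoping sums extend them to $\fA$.

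If $K\in\fJ^0$, the compactly supported kernels $K_R-\chi\pi(K_R)\chi$ converge to $K$ in operator norm. So $C_c^\infty(H;\E)\subset\fJ^0\subset C^*_r(H;\E)$. Suppose that the $C^*$-norm of $K$ is less than $\vartheta<1$. For large $R$ the same is true of the operator norm of $(K_R)_\dg$. Expand each factor of a long product into its diagonal and strictly triangular parts. Use $|\cdot|_k$ for the two outer factors, the differentiated factor and the at most $d_0$ strictly triangular ones, and use the operator norm for all others. This gives
\[
|K^j|_k\le Cj^{d_0+1}\vartheta^j,\qquad|K^j-K_R^j|_k\le Cj^{d_0+2}\vartheta^j|K-K_R|_k.
\]
Since $K_R^j\in\C_{jR}$, we get $\tn{K^j}_k\le Cj^{k+d_0+2}\vartheta^j$. So the Neumann series of $K$ converges in $\fJ^0$. By density, an element of the unitization of $\fJ^0$ that is invertible in the $C^*$-algebra is invertible there. The last assertion is the density theorem in $K$-theory \cite{Bo}.
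\end{proof}

Let $\fM$ be the algebra of continuous two-sided multipliers of $\fA$. The Leibniz rule extends $\delta$ to $\fM$. Suppose that $a$ and $\delta a$ are tame, and that left and right multiplication by $a$ send each $\C_R$ into the closure of $\C_{R+u}$ in $\fL$. Then $a\in\fM$, with bounds polynomial in $u$. This covers $A$ and the temperate leafwise differential operators that are translation invariant on the end.

We need an approximate unit. Take a bump function $\kappa$ equal to $1$ near $0$, and an even $\phi$ with $\phi(0)=1$ and $\hat\phi\in C_c^\infty(-1,1)$. Then $I_j=\kappa(w/j)\phi(D/j)$ belongs to $\C_1$ by finite propagation speed \cite{Roe}. Both $I_j-1$ and $\delta I_j$ are $O(1/j)$ as tame operators, by Duhamel's formula for $e^{iuD}$ with $|u|\le1/j$. Writing $aK=\lim(aI_j)K$, we see that $\fJ$ is an ideal in $\fM$ and that
\begin{equation}\label{trace}
\tau([\fM,\fJ])=0,\qquad\tau(\delta\fJ)=0.
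\end{equation}

\subsection{Functional calculus}
Call $a\in\fM$ {\it tempered} if it generates a strongly continuous group $e^{iua}$ in $\fM$ such that, for every $k$, there are $C,k'$ with
\[
\tn{e^{iua}K}_k+\tn{Ke^{iua}}_k\le C(1+|u|)^{k'}\tn K_{k'}.
\]
The Fourier transform then defines $f(a)\in\fM$ for Schwartz functions $f$. Factoring out a power of $1+a^2$ extends this calculus to smooth functions all of whose derivatives grow polynomially. If such an $f$ is real, $f(a)$ is again tempered.

\begin{lemma}\label{nil}
Let $a$ be tempered and let $Q\in\fM$ have positive form degree. Then $a+Q$ is tempered. If $f(a)$ vanishes, or lies in $\fJ$, for all $f\in C_c^\infty(I)$, with $I$ open, then the same holds for $f(a+Q)$.
\end{lemma}

\begin{proof}
The Duhamel expansion of $e^{iu(a+Q)}$ is finite. This proves the first claim and shows that $f(a+Q)-f(a)$ has positive degree. Choose $f_1\in C_c^\infty(I)$ with $ff_1=f$. Then $f(a+Q)=f(a+Q)f_1(a+Q)^{d_0+1}$. When the last power is expanded, each nonzero term contains a factor $f_1(a)$.
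\end{proof}

\begin{proposition}\label{calculus}
$B$ is tempered. The map $f\mapsto f(B)$ is continuous from the Schwartz space to $\fA$, and $\pi f(B)=f(B^\cyl)$. The same holds for the degree zero part of each $\bA_t$. If $f\in C_c^\infty(-\lambda,\lambda)$, then $f(B)\in\fJ$.
\end{proposition}

\begin{proof}
By Lemma \ref{elliptic}, $e^{iuB_\dg}$ is bounded on each $\cH^k$, uniformly in $u$ and $z$. The Duhamel expansion in $B-B_\dg$ stops after $d_0$ steps. So $e^{iuB}$ is tame, with bounds polynomial in $u$.

If $A=0$, the wave equation is a leafwise hyperbolic system with unit speed, depending smoothly on the transverse parameters. Hence $e^{iuB}$ maps $\C_R$ into $\C_{R+|u|}$, on either side. In general we expand in powers of $A$. Every term maps $\C_R$ into $\C_{R+|u|}$, because $A$ acts within the slices $s=\mathrm{const}$. The series converges in $\fL$: in each word at most $d_0+1$ factors are strictly triangular or differentiated, and the others are bounded on every $\cH^k$. Duhamel's formula expresses $\delta(e^{iuB})$ through the tame operator $\delta B$, again with polynomial bounds. Thus $B$ is tempered.

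The operator $(B+i)^{-M}$ is a finite sum of words with at most $d_0$ strictly triangular letters and at least $M$ letters $(B_\dg+i)^{-1}$. Each word therefore contains a run of at least $M/(d_0+1)$ resolvents. A similar statement holds after applying $\delta$. So $|(B+i)^{-M}|_k<\infty$ when $M$ is large in terms of $k$, and $|f(B)|_k$ is bounded by a Schwartz seminorm of $f$.

If $\hat f$ is supported in $[-R,R]$, then $I_jf(B)$ lies in the closure of $\C_{R+1}$ and converges to $f(B)$. Finite speed in $s$ gives $\pi f(B)=f(B^\cyl)$. Any Schwartz function differs from such an $f$ by $O(R^{-\infty})$ in each seminorm, which proves the assertions about $\fA$. Finally, $(B_\dg^\cyl)^2\geq\lambda^2$. So $f(B^\cyl)$ is strictly triangular for $f\in C_c^\infty(-\lambda,\lambda)$, and it vanishes by the argument of Lemma \ref{nil}.
\end{proof}

By Lemma \ref{nil}, $\bA_t^2$ is tempered, and $f(\bA_t^2)$ depends only on $f$ near $[0,\infty)$. Moreover $e^{-v\bA_t^2}\in\fA$ for $v>0$. Indeed, each term of its Duhamel expansion contains a heat operator of degree zero at time at least $v/(d_0+1)$.

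\section{$C^*$-index classes and their pairings}\label{sec:index}

\subsection{The index classes}
Let $\cS=C_0(\RR)$ and $\cS_\lambda=C_0(-\lambda,\lambda)$, graded by parity. We use the spectral picture of $K$-theory \cite[Lecture 1]{HG}. In it, $K_0$ consists of homotopy classes of graded asymptotic morphisms from $\cS$ to the stabilized algebra. An asymptotic morphism $\cS\hat\otimes\mathcal A\to\mathcal A'$ acts on $K_0$ through the comultiplication $\triangle f=f(x_1+x_2)$, where $x_1,x_2$ anticommute. We may replace $\cS$ by $\cS_\lambda$, because the inclusion is a homotopy equivalence and $\triangle\cS_\lambda\subset\cS_\lambda\hat\otimes\cS_\lambda$.

By Proposition \ref{calculus}, the map $f\mapsto f(B)$ on $\cS_\lambda$ defines $\Ind B\in K_0(C^*_r(H))$. The same proof, without $W$ and without forms, shows that $f(P)\in C^*_r(G;E)$ for $f\in\cS_\lambda$. This defines
\[
\Ind(D,A^\pa)\in K_n(C^*_r(G)).
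\]
For even $n$ it is the index of the Fredholm operator $P^+$, hence the class of \cite{MP0} when $A^\pa=0$. For odd $n$ it is the index of $P+y\gamma_0$ over $C_0(\RR)\otimes C_r^*(G)$. In the next subsection only, we count $y\gamma_0$ as part of $P$ rather than $V$.

\subsection{The Thom homomorphism}
A kernel $a$ on $G$ lifts to a multiplier $\rho^*a$ of $C^*_r(H;\E)$. By Lemma \ref{slow}, $f\otimes a\mapsto f(V_\epsilon)\rho^*a$ is an asymptotic morphism as $\epsilon\to0$. It induces the dual Dirac map
\[
\beta:K_n(C^*_r(G))\to K_0(C^*_r(H)).
\]

\begin{proposition}\label{thom}
$\beta(\Ind(D,A^\pa))=\Ind B$.
\end{proposition}

\begin{proof}
The resolvent identity and \eqref{basic} show that $f(P+V_\epsilon)$ is norm continuous in $\epsilon\in(0,\epsilon_0]$. So it suffices to study $\epsilon\to0$. We work with bounded families of operators, modulo those tending to zero in norm. By \eqref{comm}, $w(P\pm i)^{-1}w^{-1}$ is bounded for small $\epsilon$, and
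\begin{equation}\label{anti}
\big(V(P+i)^{-1}-(-P+i)^{-1}V\big)w^{-1}=O(\epsilon).
\end{equation}
Hence the functional calculi of $P$ and $V$ graded-commute and define a homomorphism $\Psi$ on $\cS\hat\otimes\cS$. The class $\beta(\Ind(D,A^\pa))$ is represented by $\Psi\circ\triangle$. We show that $f(P+V)=\Psi(\triangle f)$ for $f=(x\pm i)^{-1}$; these functions generate $\cS$.

Take the plus sign, and put $r=(P+V+i)^{-1}$ and $k_0=(x_1+i)^{-1}(x_2+i)^{-1}$. By \eqref{anti}, $r\,\Psi((x_1+x_2+i)k_0)=\Psi(k_0)$. The element $(x_1+x_2+i)k_0$ generates a dense right ideal. So $r\Psi(k)=\Psi(\triangle f\cdot k)$ for all $k$. Now let $k_j=(1+x_1^2/j)^{-1}(1+x_2^2/j)^{-1}$. By \eqref{basic}, $rP$ and $rV$ are uniformly bounded, so $r\Psi(k_j)\to r$. Thus $r=\Psi(\triangle f)$.
\end{proof}

\subsection{The absolute pairing}
By a superconnection we mean $\nabla$ plus an odd element of $\fM$. We use the following form of transgression. Let $\bE_v,\bE_v'$ be affine paths of superconnections with $\bE_v-\bE'_v\in\fJ$. Suppose that they commute with even idempotents $e,e'$ respectively, where $e-e'\in\fJ$. Then, for every polynomial $f$,
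\begin{equation}\label{relative}
\tau\big(ef(\bE_v^2)-e'f(\bE_v'^2)\big)\quad\text{is independent of }v.
\end{equation}
Indeed, \eqref{trace} gives $\tau([a,b]-[a',b'])=0$ whenever $a-a'$ and $b-b'$ lie in $\fJ$, also if $a,a'$ are superconnections. Using this once, the derivative of \eqref{relative} is $\tau([\bE,e\dot\bE f'(\bE^2)]-[\bE',e'\dot\bE'f'(\bE'^2)])$. Using it again, the derivative is zero.

Now forget the grading of $\E$. For idempotents $p,p_0$ of degree zero with $p-p_0\in\fJ$, put
\[
\ch_f(p,p_0)=\tau\big(pf((p\nabla p)^2)-p_0f((p_0\nabla p_0)^2)\big).
\]
This depends only on finitely many derivatives of $f$ at $0$. By \eqref{relative} it is independent of $\nabla$, and it is unchanged when $p$ is conjugated by an invertible element of $1+\fJ^0$. By Proposition \ref{smooth} it defines a homomorphism $\ch_f$ on $K_0(C^*_r(H))$. For $f=e^{-x}$ we write $\ch$. This is the pairing with the transverse fundamental cycle of $W$, weighted by $\omega$.

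\begin{definition}
We set $\varphi_c=\ch\circ\beta:K_n(C^*_r(G))\to\CC$.
\end{definition}

This is Connes' construction \cite{Co}. Neither $\beta$ nor $\ch$ changes if a summand is added to $E$, so $\varphi_c$ does not depend on $E$, $D$ or $A^\pa$.

\begin{proposition}\label{key}
If $f\in C_c^\infty(-\lambda^2,\lambda^2)$, then $f(\bA_1^2)\in\fJ$ and $\tau(f(\bA_1^2))=\ch_f(\Ind B)$.
\end{proposition}

\begin{proof}
Choose $\lambda_1<\lambda$ with $\operatorname{supp}f\subset(-\lambda_1^2,\lambda_1^2)$, and a smooth odd nondecreasing function $\theta$ equal to $\pi/2$ on $[\lambda_1,\infty)$. Let $p_\pm$ be the grading projections of $\E$, and put
\[
F=\sin\theta(B),\qquad U=F+(p_+-p_-)\cos\theta(B),\qquad p=Up_+U.
\]
Then $U^2=1$ and $p-p_-\in\fJ^0$, and $\Ind B=[p]-[p_-]$. (Adding $p_+$ to both idempotents and conjugating by a parallel unitary puts this class in standard form.)

{\it Step 1.} Grade $\E\oplus\E$ by its two summands, and let $J$ interchange them. Put $e=p\oplus p_-$ and
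\[
\bE_v=v\,eJe+e\nabla e+(1-e)\nabla(1-e).
\]
Define $\bE_v'$ in the same way from $e'=p_-\oplus p_-$, and let $T_v(f)$ be the quantity in \eqref{relative}. Then $T_0=\ch_f(p,p_-)$, and $T_0=T_1$ on polynomials. The degree zero part of $\bE_1^2$ is $UF^2p_+U\oplus F^2p_-$, and that of $\bE_1'^2$ is $e'$. Both are tempered, with spectrum in $[0,1]$. By Lemma \ref{nil} and Duhamel's formula, $T_1$ is a distribution supported in $[0,1]$. Since polynomials are dense in $C^\infty$, we get $T_0(f)=T_1(f)$ for our $f$. As $f$ vanishes near $1$, the primed term of $T_1(f)$ is zero.

The even partial isometry $\iota=(Up_+,p_-):\E\to\E\oplus\E$ has range $e$. It satisfies $\iota^*\bE_1\iota=F+\nabla'$, where $\nabla'-\nabla\in\fM$ has degree one. Therefore
\[
\ch_f(\Ind B)=\tau\big(f((F+\nabla')^2)\big).
\]

{\it Step 2.} Consider $\mathbb G_v=(1-v)\bA_1+v(F+\nabla')$ and $a_v=\mathbb G_v^2$. The degree zero part of $\mathbb G_v$ is $\psi_v(B)$, where $\psi_v(x)=(1-v)x+v\sin\theta(x)$. We have $|\psi_v(x)|\geq\lambda_1$ for $|x|\geq\lambda_1$. By Proposition \ref{calculus} and the proof of Lemma \ref{nil}, $f_1(a_v)$ is a continuous path in $\fJ$ for every $f_1\in C_c^\infty(-\lambda_1^2,\lambda_1^2)$. By Duhamel's formula it is strongly differentiable in $\fM$. Choose $f_1=1$ near $\operatorname{supp}f$. Then $f(a_v)=f(a_v)f_1(a_v)$ is differentiable in $\fJ$, and \eqref{trace} gives
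\[
\frac d{dv}\tau(f(a_v))=\tau(\dot a_vf'(a_v))=\tau\big([\mathbb G_v,\dot{\mathbb G}_vf'(a_v)]\big)=0.\qedhere
\]
\end{proof}

\section{Eta invariants}\label{sec:eta}

\subsection{Small time}
The following lemma lets us integrate the local index theorem over the noncompact manifold $W$.

\begin{lemma}\label{expansion}
As $t\to0$, $e^{-\bA_t^2}(z)$ has an asymptotic expansion in integer powers of $t$, whose coefficients depend only on the germ of the data at $z$. The coefficients and the remainder estimates are $O(w(z)^{-\infty})$. For $s\le-1$, the difference from the heat kernel of the cylinder is $O((t/|s|)^\infty w(z)^{-\infty})$.
\end{lemma}

\begin{proof}
Let $t\le1/2$. Multiplying $j$-forms by $t^j$ conjugates $\bA_t^2$ to
\[
L_t=(t\bB_1+V)^2=t^2\bB_1^2+t[\bB_1,V]+V^2.
\]
Use the Sobolev norms built from $t\nabla^\F$. The strictly triangular part of $L_t$ is tame uniformly in $t$. By Lemma \ref{elliptic} and the finite Duhamel expansion, $e^{-vL_t}$ is uniformly tame for $0\le v\le1$. For $1/2\le v\le1$ it is uniformly bounded from $\cH^{-k}$ to $\cH^k$, for every $k$.

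Take normal coordinates $tZ$ on $H_z$ at the unit. Taylor expansion gives
\[
L_t\sim-\Delta_Z+V(z)^2+\textstyle\sum_{j\geq1}t^jL^{(j)},
\]
where $L^{(j)}$ has coefficients polynomial in $Z$ and temperate in $z$. Solve the heat equation with initial value $\delta_0$ to order $t^M$, by iterating Duhamel's formula. Since $e^{v\Delta}Z=(Z+2v\pa_Z)e^{v\Delta}$, the solution has the form
\[
k(v)=e^{-vV(z)^2}\textstyle\sum_{j<M}t^jQ_j(v,Z,\pa_Z)\,e^{v\Delta}\delta_0,
\]
with $Q_j$ polynomial and temperate in $z$. Cut it off to a leafwise ball of fixed radius, on which $w$ is comparable to $w(z)$. The error $\mathsf E(v)=(\pa_v+L_t)k(v)$ is then $O(t^Mw(z)^{-k'})$ for every $k'$, in the following norms.
\begin{itemize}
\item For $v\le1/2$, in $\cH^{-k}$ with $k$ large. The decay in $w(z)$ comes from the weight in this norm.
\item For $v\geq1/2$, in every $\cH^k$. The decay comes from $e^{-vV(z)^2}$.
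\end{itemize}
The exact solution differs from $k(1)$ by $\int_0^1e^{-(1-v)L_t}\mathsf E(v)\,dv$. By the first paragraph this is $O(t^Mw(z)^{-\infty})$ in every $\cH^k$. Evaluating at $Z=0$ proves the expansion.

For the last assertion, use as approximate solution the heat kernel of the cylinder, cut off at $s$-distance about $|s|/2$ from $z$. It is the product of the heat kernel on $Y$ with a Gaussian in $s$. So its error is $O((t/|s|)^\infty w(z)^{-\infty})$ in the same norms.
\end{proof}

We use the local family index theorem in the following form. For a family of closed even dimensional manifolds, $\vol\wedge\Phi\str e^{-(\bB_t+V)^2}(z)$ converges, as $t\to0$, to the component of top degree along the leaves of
\[
\AS\wedge\Phi\str_Se^{-(\nabla^S+V)^2}.
\]
For $V=0$ this is Bismut's theorem \cite{Bi}, \cite[Ch.~10]{BGV}; for superconnections see \cite{Ka}. (The potential adds to Bismut's Lichnerowicz formula terms whose limit under Getzler rescaling is $V^2+[\nabla^S,V]$.) Since the coefficients in Lemma \ref{expansion} are local, the theorem applies to them. By the Mathai--Quillen formula \cite{MQ}, the limit is
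\begin{equation}\label{local}
\AS\wedge\widehat A(\V)^{-1}\wedge\Theta.
\end{equation}
Here $\Theta$ is, up to sign, the pull-back of the Gaussian Thom form of $\V$ by the section defining $V$. It is closed and rapidly decreasing, and its degree is the fibre dimension of $W$. Its fibre integral is $\pm1$.

The odd case reduces to the even one as follows. Suppose that $\gamma_0$ is an extra Clifford generator anticommuting with a superconnection $\bA'$. Multiply the leaves by a line with coordinate $x$ and $\cl(dx)=-i\gamma_0$, and twist by the connection $d+i\vartheta\,dx$, where $\vartheta$ is a new transverse parameter. The curvature becomes $\bA'^2-t^2(\pa_x+i\vartheta)^2+t\,d\vartheta\,\gamma_0$. Its heat density is
\begin{equation}\label{line}
-\tfrac1{2\sqrt\pi}\str(d\vartheta\,\gamma_0e^{-\bA'^2}),
\end{equation}
and the first Chern form of the twist is $dx\wedge d\vartheta/2\pi$. On the other hand, adding $y\gamma_0$ to $\bA'$ gives the density $-e^{-y^2}\str(dy\,\gamma_0e^{-\bA'^2})$. Comparing the two shows that \eqref{local} also holds for odd $n$, with an additional factor $\pm\pi^{-1/2}e^{-y^2}dy$ in $\Theta$. In both cases we orient the fibres so that $\rho_*\Theta=1$.

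The linear retraction of $W$ onto $\sigma$ gives a temperate form $c_W'$ with $c_W=\rho^*c(\F)+dc_W'$. Put $\tilde c=\rho_*(c_W'\wedge\Theta)$. Then $\rho_*(c_W\wedge\Theta)=c(\F)+d\tilde c$, and $\tilde c|_Y$ depends only on the boundary data.

\begin{proposition}\label{small}
$\displaystyle\lim_{t\to0}\tau^r(e^{-\bA_t^2})=\int_{X_0}\AS\wedge c(\F)+\int_Y\AS\wedge\tilde c$.
\end{proposition}

\begin{proof}
On the cylinder the heat operator commutes with the odd invertible element $\gamma$, so its pointwise supertrace vanishes. By Lemma \ref{expansion}, the region $s\le-1$ contributes nothing to the limit, and on the remaining region we may integrate \eqref{local}. The limit is $\int\AS\wedge\rho_*(c_W\wedge\Theta)$. This form is pulled back from $Y$ on the end, so only $X_0$ contributes. Now apply Stokes' theorem.
\end{proof}

\subsection{The eta invariant}
In this subsection $Y$ is any closed foliated manifold with data satisfying \eqref{gap}; it need not bound. Section \ref{sec:alg} applies to $Y$, with $\fA=\fJ$. Set
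\begin{equation}\label{integrand}
\hat\eta(t)=-\frac1{2\sqrt\pi}\,\tau_Y\Big(\gamma\,\frac{d\bA_t^\pa}{dt}\,e^{-(\bA_t^\pa)^2}\Big).
\end{equation}

\begin{proposition}\label{converge}
$\hat\eta(t)$ is bounded as $t\to0$ and decays exponentially as $t\to\infty$.
\end{proposition}

\begin{proof}
For $t\geq1$, a rescaling of forms conjugates $\bA_t^\pa$ to $t\bA_1^\pa$. By Lemmas \ref{elliptic} and \ref{nil}, $f((\bA_1^\pa)^2)$ depends only on $f$ near $[\lambda^2,\infty)$. This gives the decay.

For small $t$ we use the device of \cite[Ch.~10]{BGV}. Introduce a transverse parameter $a$ near $1$, and divide the leafwise metric by $a^2$. The curvature of the resulting superconnection is $(\bA^\pa_{at})^2+t\,da\,\dot\bA^\pa_{at}$. Insert $\gamma$ in its heat supertrace. In each form degree, the $da$-component at $a=1$ is a constant multiple of the corresponding term of $t\hat\eta(t)$. By Lemma \ref{expansion} it has an expansion in integer powers of $t$. By \eqref{line} and the local index theorem, it converges to the $da$-component of a characteristic form. This component is zero, because the connections and $V$ do not depend on $a$. So $t\hat\eta(t)=O(t)$.
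\end{proof}

\begin{definition}
The eta invariant associated with $c$ is
\[
\eta_c(D^\pa,A^\pa)=\int_0^\infty\hat\eta(t)\,dt-\int_Y\AS\wedge\tilde c.
\]
\end{definition}

Only boundary data enter, together with the choices of $\epsilon\le\epsilon_0$ and $\ell$.

\section{Index theorems}

\subsection{The higher APS formula for Gelfand--Fuks classes}

\begin{theorem}\label{main}
Let $(X_0,\F)$ be a compact foliated manifold with boundary, of leaf dimension $n$ and codimension $q$, with a groupoid $G$ as in Section \ref{sec:geom}. Let $c\in WO_q$ be a cocycle, and assume that $G$ is Hausdorff or that $c$ is residual. Then, for every longitudinal Dirac operator $D$ and every $A^\pa$ satisfying \eqref{gap}, the homomorphism $\varphi_c:K_n(C^*_r(G))\to\CC$ satisfies
\[
\varphi_c\big(\Ind(D,A^\pa)\big)=\int_{X_0}\AS\wedge c(\F)-\eta_c(D^\pa,A^\pa).
\]
\end{theorem}

\begin{proof}
Put $\mathsf Z(t)=\tau^r(e^{-\bA_t^2})$. We compute its derivative for $t\ne1$. Duhamel's formula in $\fA$ gives
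\[
\mathsf Z'(t)=-\int_0^1\tau^r\big(e^{-v\bA_t^2}[\bA_t,\dot\bA_t]e^{-(1-v)\bA_t^2}\big)\,dv.
\]
By \eqref{defect}, moving the first exponential to the right produces a term on the cylinder. That term is zero, because all its factors are even and commute with $\gamma$. Applying \eqref{defect} again, with $[s,\bA_t^\cyl]=-t\gamma$, we get
\[
\mathsf Z'(t)=-\tau^r\big([\bA_t,\dot\bA_te^{-\bA_t^2}]\big)=t\,\tau^\cyl\big(\gamma\dot\bA_t^\cyl e^{-(\bA_t^\cyl)^2}\big).
\]
Now $(\bA_t^\cyl)^2=-t^2\pa_s^2+(\bA_t^\pa)^2$. The kernel of $e^{t^2\pa_s^2}$ equals $(2t\sqrt\pi)^{-1}$ on the diagonal, and its first derivative vanishes there. Hence $\mathsf Z'(t)=-\hat\eta(t)$.

Next let $t\geq1$. The component of degree $2j$ of $e^{-\bA_t^2}$ is $t^{-2j}$ times that of $e^{-t^2\bA_1^2}$. Choose $\psi\in C_c^\infty(-\lambda^2,\lambda^2)$ equal to $1$ near $0$, and write
\[
e^{-t^2x}=\psi(x)e^{-t^2x}+e^{-x}\cdot(1-\psi(x))e^{-(t^2-1)x}.
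\]
Evaluate at $\bA_1^2$. The second term is the product of $e^{-\bA_1^2}\in\fA$ and a multiplier tending to zero, so its contribution to $\mathsf Z(t)$ tends to zero. To the first term we apply Proposition \ref{key}, one degree at a time. In degree $2j$ we obtain $t^{2j}$ times the corresponding part of $\ch(\Ind B)$, and the powers of $t$ cancel. By Proposition \ref{thom},
\[
\lim_{t\to\infty}\mathsf Z(t)=\ch(\Ind B)=\varphi_c(\Ind(D,A^\pa)).
\]
The limit at $t=0$ is given by Proposition \ref{small}. Integrating $\mathsf Z'=-\hat\eta$ over $(0,\infty)$ completes the proof.
\end{proof}

\begin{corollary}
In Theorem \ref{main}, suppose that $T\F$ is spin and that $D$ is the spin Dirac operator. If the leafwise metric has positive scalar curvature, then
\[
\eta_c(D^\pa,0)=\int_{X_0}\widehat A(T\F)\wedge c(\F).
\]
\end{corollary}

\begin{proof}
By the Lichnerowicz formula $D$ and $D^\pa$ are uniformly invertible. So we may take $A^\pa=0$, and the index class vanishes.
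\end{proof}

\subsection{Non-Hausdorff groupoids}
The next example uses the mechanism of the non-Hausdorff counterexamples of Higson, Lafforgue and Skandalis \cite{HLS}.

\begin{proposition}\label{counter}
There is a closed foliated manifold with a non-Hausdorff groupoid $G$, as in Section \ref{sec:geom}, for which no map on $K_0(C^*_r(G))$ satisfies the formula of Theorem \ref{main} with $c=1$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a closed surface of genus two, with fundamental group $\Gamma$. Foliate $\Sigma\times S^2$ by the copies of $\Sigma$. Let $I\subset S^2$ be an open round disc. Define $G$ from the monodromy groupoid by identifying, over $I$, all arrows with the same endpoints. Then $C^*_r(G)$ is Morita equivalent to the closure of $C(S^2)\otimes\CC\Gamma$ in
\[
C(\bar I)\oplus\big(C(S^2\setminus I)\otimes C^*_r\Gamma\big),
\]
where $\Gamma$ acts trivially in the first summand. The average of a finite symmetric generating set is $1$ in the first summand. It has norm less than $1$ in the second, since $\Gamma$ is not amenable. Its powers converge to $(1,0)$, so the closure is the whole direct sum.

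Let $D$ be the Dolbeault operator of $\Sigma$, and let $D_L$ be its twist by a line bundle $L$ of degree one on $S^2$. Since $L$ is trivial on both closed discs, $\Ind D_L=\Ind D$. But $\int\AS$ equals $0$ for $D$ and $-1$ for $D_L$.
\end{proof}

\subsection{Remarks}
If $W$ and all forms are omitted and $A^\pa=0$, then \eqref{integrand} integrates to one half of the classical eta invariant, and the proof above is the usual proof of the formula of \cite{APS}. For $Y=\emptyset$, Theorem \ref{main} is Connes' theorem. When $Y$ bounds, the theorem shows that $\eta_c$ is independent of $\epsilon$ and $\ell$. We make no such claim for general $Y$.

In the setting of \cite{MP0,MP}, and for $c=h_1c_1$, the local term of Theorem \ref{main} is theirs, up to normalization and the choice of a Godbillon--Vey form. They define the index through the cyclic cocycle of \cite{MN}, while we use Connes' jet bundle construction. The relation between these two descriptions is the subject of \cite[\S7]{Co}; we neither reprove nor use it. Wherever the two pairings agree on $\Ind(D)$, subtracting the two index formulas identifies $\eta_c$ with $\eta_{GV}$. We have not compared the two eta integrands directly.

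\end{document}
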